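\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture (Lane-Emden)}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\enspace\ignorespaces}

\title{\large\textbf{A short proof of the Lane-Emden conjecture\\
by vector fields built from chords}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Lane-Emden system
$-\Delta u=v^p$, $-\Delta v=u^q$ in $\R^N$, with $N\ge3$, $p,q>0$ and
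$pq>1$, has no positive classical solution below the critical hyperbola.
This range contains the exponents of the disk theorem of Lu and Zhang.
On each superlevel set $A$ of $u$ or $v$, we replace the Pohozaev
multiplier $x$ by a vector field built from the midpoints of the chords
of $A$. An inequality for pairs of intervals, taken from OpenAI's proof
of the conjecture, shows that these fields give the sharp Pohozaev
constants. Their size is at most $C|A|^{1/N}$, so all localization errors
are lower powers of the solution. H\"older's inequality then gives
$\int_{B_1}(u^{q+1}+v^{p+1})\dd x\le C(N,p,q)$, and scaling finishes the
proof. We use no earlier Liouville theorem for the system and no
computer calculation.
\\[0.3em]
\textbf{Keywords:} Lane-Emden system, Liouville theorem, Pohozaev
inequality, Newtonian potential, superlevel sets.\\[0.3em]
\textbf{AMS Subject Classification (2020):} 35J47, 35B53, 35B09.
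\end{abstract}

\section{Introduction}

This paper is about the Lane-Emden system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=v^p, & x\in\R^N,\\
-\Delta v=u^q, & x\in\R^N,
\end{cases}
\end{equation}
with $N\ge3$ and $p,q>0$. Solutions are always classical and positive,
that is, $u,v\in C^2(\R^N)$ and $u,v>0$. Nothing is assumed at infinity.
The pair $(p,q)$ lies below the critical hyperbola, and is called
subcritical, when
\begin{equation}\label{eq:subcritical}
\frac1{p+1}+\frac1{q+1}>\frac{N-2}{N}.
\end{equation}

\begin{conjecture}
Under condition \eqref{eq:subcritical}, system \eqref{eq:system} admits
no positive classical solution.
\end{conjecture}

For $pq>1$, the solutions of \eqref{eq:system} are preserved by the
dilations
\begin{equation}\label{eq:scaling}
(u,v)\mapsto\bigl(R^\alpha u(Rx),R^\beta v(Rx)\bigr),\qquad
\alpha=\frac{2(p+1)}{pq-1},\quad \beta=\frac{2(q+1)}{pq-1},\quad R>0.
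\end{equation}
The hyperbola meets the diagonal at $(P,P)$, where $P=(N+2)/(N-2)$.

The scalar analogue of the conjecture is the theorem of Gidas and
Spruck~\cite{GS}. Mitidieri~\cite{M93,M96} settled the radial case of the
system with a Rellich identity. Serrin and Zou~\cite{SZ96,SZ98} excluded
solutions when $pq\le1$, and constructed radial ones when
\eqref{eq:subcritical} fails. De Figueiredo and Felmer~\cite{FF} and Busca
and Man\'asevich~\cite{BM} covered parts of the subcritical range by moving
planes. Dimension three is due to Serrin and Zou~\cite{SZ96} and
Pol\'a\v cik, Quittner and Souplet~\cite{PQS}, and dimension four to
Souplet~\cite{Souplet}. Cheng and Huang~\cite{CH} reformulated the
conjecture as an energy estimate.

In higher dimensions, Li, Li and Wei~\cite{LLW} found a further region by
an Obata-type inequality. Lu and Zhang~\cite{LZ} then obtained a disk
tangent to the hyperbola at $(P,P)$. Their proof combines the criteria of
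\cite{BM,Souplet} with a divergence inequality whose coefficients are
checked by computer.

The whole conjecture, including its H\'enon form, was proved in a 2026
preprint of OpenAI~\cite{OpenAI}. That proof has two parts: a virial
identity with a cutoff, and a pressure estimate for the terms created by
the cutoff. For the pressure estimate, superlevel sets are cut into
intervals in nearly radial directions, the intervals are given weights,
and the long ones are discarded and estimated separately. Mei and
Wei~\cite{MW} carried this scheme over to the fractional system.
Mitidieri~\cite{M26} gave another proof of the conjecture, in which the
pressure is estimated along rays and averaged over their center.

Our purpose is a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{thm:disk}
Suppose that $N\ge3$, $p,q>0$, $pq>1$, $(p,q)\ne(P,P)$ and
\begin{equation}\label{eq:disk}
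\left(p-\frac2{N-2}\right)^2+\left(q-\frac2{N-2}\right)^2
\le\frac{2N^2}{(N-2)^2}.
\end{equation}
Then no positive classical solution of \eqref{eq:system} exists.
\end{theorem}

The disk is used only to get \eqref{eq:subcritical}, so we in fact prove
the larger statement, which is due to \cite{OpenAI}.

\begin{theorem}\label{thm:full}
Suppose that $N\ge3$, $p,q>0$, $pq>1$ and \eqref{eq:subcritical} holds.
Then no positive classical solution of \eqref{eq:system} exists.
\end{theorem}

\proofstep{Outline of the proof.}
The Pohozaev argument tests the equations with the vector field $x$. On
$B_R$ it leaves boundary terms of the same order as the energy
$u^{q+1}+v^{p+1}$. We use instead a different field $X_A$ on each
superlevel set $A=B_R\cap\{u^q>t\}$, and likewise for $v$. These fields
produce the same constants $N/(q+1)$, $N/(p+1)$ and $N-2$ as the field
$x$. But they are small at high levels:
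\[
|X_A|\le C|A|^{1/N}\le Ct^{-1/N}.
\]
Every error term therefore gains a factor $u^{-q/N}$ or $v^{-p/N}$.
After an integration in $R$, with $\eta=2-|x|$ and $m$ large, we get
\[
\int_{B_2}\eta^m\bigl(u^{q+1}+v^{p+1}\bigr)\dd x
\le C\int_{B_2}\eta^{m-1}\bigl(u^{q+1-q/N}+v^{p+1-p/N}\bigr)\dd x .
\]
This bounds the energy in $B_1$ independently of the solution, which is
incompatible with \eqref{eq:scaling}.

\proofstep{Relation to earlier proofs.}
Three ideas come from \cite{OpenAI}: slicing the superlevel sets of the
sources into intervals, the inequality \eqref{eq:intervals} for two
intervals, and the use of polar coordinates to see that a small set has
short chords in most directions. Inequality \eqref{eq:intervals} is also
the infinitesimal reason why Brock's continuous Steiner
symmetrization~\cite{Brock} lowers an attractive interaction energy; see
Carrillo, Hittmeir, Volzone and Yao~\cite{CHVY}. The lemmas of
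Subsection~\ref{sec:potentials} are standard and appear in
\cite{OpenAI,M26}. Averages over all directions and over the radius of a
ball also occur in \cite{Frac}, for a scalar nonlocal equation.

The difference from \cite{OpenAI,MW,M26} is the role of the interval
inequality. There it controls the error in a separate virial identity.
Here, averaged over the whole sphere, it replaces that identity. As a
result we need no pressure estimate, no weights on intervals, no division
into short and long intervals or into close and far pairs, and no small
parameters.

\proofstep{Organization of the paper.}
Section~\ref{sec:reduction} checks that the disk is subcritical and passes
to the integral form of the system. In Section~\ref{sec:pohozaev} we build
the vector fields and derive a Pohozaev inequality on balls.
Section~\ref{sec:local} turns it into the energy bound and proves both
theorems.

\section{Reduction to a subcritical integral system}\label{sec:reduction}

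The letters $c,C$ stand for positive constants determined by $N,p,q$, and
$B_R$ is the open ball of radius $R$ about the origin.

\subsection{The exponent range}

\begin{lemma}\label{lem:disk}
The exponents in Theorem~\ref{thm:disk} satisfy \eqref{eq:subcritical}.
\end{lemma}

\begin{proof}
Put $a=p-\frac2{N-2}$, $b=q-\frac2{N-2}$ and $\kappa=\frac N{N-2}$. Then
$p+1=a+\kappa$ and $q+1=b+\kappa$, so
\[
\frac1{p+1}+\frac1{q+1}-\frac{N-2}N=\frac{\kappa^2-ab}{\kappa(p+1)(q+1)}.
\]
By \eqref{eq:disk}, $ab\le(a^2+b^2)/2\le\kappa^2$. Equality throughout
means $a=b=\pm\kappa$, that is, $p=q=P$ or $p=q=-1$. Both are excluded.
\end{proof}

From now on $pq>1$, condition \eqref{eq:subcritical} holds, and $(u,v)$ is
a positive solution of \eqref{eq:system}.

\subsection{Newtonian potentials and an \texorpdfstring{$L^1$}{L1} bound}
\label{sec:potentials}

Let $K(\zeta)=c_N|\zeta|^{2-N}$ be the fundamental solution of $-\Delta$.
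Its gradient is odd, and
\begin{equation}\label{eq:kernel}
-\zeta\cdot\nabla K(\zeta)=|\zeta|\,|\nabla K(\zeta)|=(N-2)K(\zeta).
\end{equation}

\begin{lemma}\label{lem:potential}
We have $u=K*v^p$, $v=K*u^q$, $\nabla u=\nabla K*v^p$ and
$\nabla v=\nabla K*u^q$. The functions $|\nabla K|*v^p$ and
$|\nabla K|*u^q$ are locally bounded.
\end{lemma}

\begin{proof}
Since $u>0$ on $\partial B_R$, Green's formula shows that the Green
potential of $v^p$ in $B_R$ is at most $u$. The Green function of $B_R$
increases to $K(x-y)$ as $R\to\infty$, so $K*v^p\le u$. In the same way
$K*u^q\le v$. The difference $u-K*v^p$ is harmonic and nonnegative, hence
a constant $\ell\ge0$. If $\ell>0$, then $v\ge K*\ell^q=\infty$. Thus
$u=K*v^p$, and by symmetry $v=K*u^q$.

Now let $x\in B_R$. For $y\in B_{2R}$, the source $v^p(y)$ is bounded and
$\nabla K(x-y)$ is integrable. For $y\notin B_{2R}$, we have
$|\nabla K(x-y)|\le CR^{-1}K(y)$, and $\int Kv^p\dd y=u(0)<\infty$. This
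gives the local bound and justifies differentiation under the integral
sign. The same applies to $v$.
\end{proof}

\begin{lemma}\label{lem:mass}
We have $\int_{B_2}(u^q+v^p)\dd x\le C$.
\end{lemma}

\begin{proof}
Let $M_u=\int_{B_2}u^q\dd x$ and $M_v=\int_{B_2}v^p\dd x$. As
$K(x-y)\ge c$ for $x,y\in B_2$, Lemma~\ref{lem:potential} gives
$u\ge cM_v$ and $v\ge cM_u$ in $B_2$. Hence $M_u\ge cM_v^q$ and
$M_v\ge cM_u^p$. It follows that $M_u\ge cM_u^{pq}$ and
$M_v\ge cM_v^{pq}$, and we conclude from $pq>1$.
\end{proof}

\section{A Pohozaev inequality}\label{sec:pohozaev}

For $0<R<2$, define the error term
\begin{equation}\label{eq:error}
\mathcal E_u(R)=\int_{\partial B_R}u^{q+1-q/N}\dd S
+\int_{B_R}\int_{\R^N\setminus B_R}
u^{q-q/N}(x)\,|\nabla K(x-y)|\,v^p(y)\dd y\dd x .
\end{equation}
Define $\mathcal E_v(R)$ by exchanging $(u,q)$ and $(v,p)$. The aim of this
section is the following estimate.

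\begin{proposition}[Pohozaev inequality]\label{prop:pohozaev}
For $0<R<2$,
\begin{equation}\label{eq:pohozaev}
\int_{B_R}\bigl(u^{q+1}+v^{p+1}\bigr)\dd x
\le C\bigl(\mathcal E_u(R)+\mathcal E_v(R)\bigr).
\end{equation}
\end{proposition}

Subsection~\ref{sec:field} is pure geometry. The equations enter in
Subsection~\ref{sec:combine}.

\subsection{The vector field of an open set}\label{sec:field}

Let $A\subset\R^N$ be bounded and open, and let $\sigma$ be the uniform
probability measure on $\Sph$. For $x\in A$ and $e\in\Sph$, set
\[
\rho_A(x,e)=\inf\{r>0:x+re\notin A\},\qquad
d_A(x,e)=\frac{\rho_A(x,-e)-\rho_A(x,e)}2 .
\]
The function $\rho_A$ is bounded and lower semicontinuous, because
$\rho_A(x,e)>r$ says that the compact segment from $x$ to $x+re$ lies in
$A$.

For $z\in e^\perp$, the open set $\{\tau\in\R:z+\tau e\in A\}$ is a
countable union of disjoint open intervals, which we call the
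\emph{chords} of $A$ over $z$. If $I$ is such a chord and $m_I$ is its
midpoint, then
\begin{equation}\label{eq:midpoint}
d_A(z+\tau e,e)=\tau-m_I\qquad(\tau\in I).
\end{equation}
We define
\[
X_A(x)=N\int_{\Sph}d_A(x,e)\,e\dd\sigma(e),\qquad x\in A.
\]
Recall that
\begin{equation}\label{eq:average}
N\int_{\Sph}(\zeta\cdot e)\,e\dd\sigma(e)=\zeta\qquad(\zeta\in\R^N).
\end{equation}
For a ball about the origin, $d_A(x,e)=x\cdot e$, so $X_A(x)=x$ is the
usual Pohozaev multiplier.

\begin{lemma}\label{lem:field}
Let $A,D\subset\R^N$ be bounded open sets. Then
\begin{equation}\label{eq:size}
|X_A|\le N\bigl(|A|/|B_1|\bigr)^{1/N}.
\end{equation}
If $w\in C^1(\R^N)$ vanishes on $\partial A$, then
\begin{equation}\label{eq:parts}
N\int_Aw\dd x=-\int_AX_A\cdot\nabla w\dd x.
\end{equation}
Finally,
\begin{equation}\label{eq:pair}
-\int_A\int_D\bigl(X_A(x)-X_D(y)\bigr)\cdot\nabla K(x-y)\dd y\dd x
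\le(N-2)\int_A\int_DK(x-y)\dd y\dd x.
\end{equation}
\end{lemma}

\begin{proof}
The functions $d_A,d_D$ are bounded and $\nabla K$ is locally integrable,
so all integrals below converge absolutely.

\proofstep{Step 1: The size of $X_A$.}
The set $\{x+re:e\in\Sph,\ 0\le r<\rho_A(x,e)\}$ lies in $A$, and its
volume is $|B_1|\int\rho_A(x,e)^N\dd\sigma(e)$. By H\"older's inequality,
\[
|X_A(x)|\le N\int_{\Sph}\rho_A(x,e)\dd\sigma(e)
\le N\bigl(|A|/|B_1|\bigr)^{1/N}.
\]

\proofstep{Step 2: Integration by parts.}
Fix $e$. Since $w$ vanishes at both ends of each chord $I$,
\[
\int_Iw(z+\tau e)\dd\tau=-\int_I(\tau-m_I)\,\partial_ew(z+\tau e)\dd\tau .
\]
Sum over the chords and integrate in $z\in e^\perp$. By
\eqref{eq:midpoint}, this gives
$\int_Aw\dd x=-\int_Ad_A(x,e)\,e\cdot\nabla w\dd x$. Multiplying by $N$ and
averaging in $e$, we obtain \eqref{eq:parts}.

\proofstep{Step 3: Pairs of chords.}
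Fix $e$. Take a chord $I$ of $A$ over $z$ and a chord $I'$ of $D$ over
$z'\ne z$, and put $\mu=m_I-m_{I'}$. The function $k(\xi)=K(z-z'+\xi e)$
is smooth, even, and decreasing for $\xi>0$. We claim that
\begin{equation}\label{eq:intervals}
\mu\int_I\int_{I'}k'(\tau-\tau')\dd\tau'\dd\tau\le0 .
\end{equation}
The overlap of two intervals of given lengths is a nonincreasing function
of the distance between their midpoints. Thus
$|I\cap(I'+\xi)|=h(|\xi-\mu|)$ with $h$ nonincreasing. Since $k'$ is odd,
the double integral equals
\[
\int_\R k'(\xi)\,h(|\xi-\mu|)\dd\xi
=\int_0^\infty k'(\xi)\bigl[h(|\xi-\mu|)-h(|\xi+\mu|)\bigr]\dd\xi .
\]
For $\xi>0$ we have $k'(\xi)\le0$, while the bracket is zero or has the
sign of $\mu$. This proves \eqref{eq:intervals}.

Let $x=z+\tau e$ and $y=z'+\tau'e$ with $\tau\in I$, $\tau'\in I'$. Then
$\partial_eK(x-y)=k'(\tau-\tau')$, and \eqref{eq:midpoint} gives
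\[
\mu=(x-y)\cdot e-d_A(x,e)+d_D(y,e).
\]
Sum \eqref{eq:intervals} over all pairs of chords and integrate in
$(z,z')\in e^\perp\times e^\perp$, where the set $z=z'$ is null. We get
\[
\int_A\int_D\bigl[(x-y)\cdot e-d_A(x,e)+d_D(y,e)\bigr]\,
e\cdot\nabla K(x-y)\dd y\dd x\le0 .
\]
Multiply by $N$ and average in $e$. By \eqref{eq:average}, the result is
\[
\int_A\int_D\bigl[x-y-X_A(x)+X_D(y)\bigr]\cdot\nabla K(x-y)\dd y\dd x\le0,
\]
which is \eqref{eq:pair} in view of \eqref{eq:kernel}.
\end{proof}

\subsection{Combining the fields of the two components}\label{sec:combine}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:pohozaev}]
Fix $0<R<2$. For $t,s>0$, let
\[
A_t=\{x\in B_R:u^q(x)>t\},\qquad D_s=\{y\in B_R:v^p(y)>s\},
\]
and define on $B_R$ the vector fields
\[
J_u(x)=\int_0^{u^q(x)}X_{A_t}(x)\dd t,\qquad
J_v(y)=\int_0^{v^p(y)}X_{D_s}(y)\dd s .
\]
The integrands are jointly measurable, since $\rho_{A_t}(x,e)$ is lower
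semicontinuous in $(t,x,e)$, and similarly for $D_s$.
Lemma~\ref{lem:mass} gives $|A_t|\le C/t$, so $|X_{A_t}|\le Ct^{-1/N}$ by
\eqref{eq:size}. The same holds for $D_s$. Therefore
\begin{equation}\label{eq:J}
\int_0^{u^q(x)}|X_{A_t}(x)|\dd t\le Cu^{q-q/N}(x),\qquad
\int_0^{v^p(y)}|X_{D_s}(y)|\dd s\le Cv^{p-p/N}(y).
\end{equation}
These bounds and Lemma~\ref{lem:potential} justify each use of Fubini's
theorem below.

\proofstep{Step 1: One component.}
Let $\chi_j=1-(|x|/R)^{2j}$ for $j=1,2,\dots$. The function
$w=(u-t^{1/q})\chi_j$ vanishes on $\partial A_t$, and $0<u-t^{1/q}<u$ in
$A_t$. So \eqref{eq:parts} gives
\[
N\int_{A_t}(u-t^{1/q})\chi_j\dd x
\le-\int_{A_t}\chi_jX_{A_t}\cdot\nabla u\dd x
+\int_{A_t}u\,|X_{A_t}|\,|\nabla\chi_j|\dd x .
\]
Integrate in $t>0$, using \eqref{eq:J} and
$\int_0^{u^q}(u-t^{1/q})\dd t=u^{q+1}/(q+1)$:
\[
\frac N{q+1}\int_{B_R}u^{q+1}\chi_j\dd x
\le-\int_{B_R}\chi_jJ_u\cdot\nabla u\dd x
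+C\int_{B_R}u^{q+1-q/N}|\nabla\chi_j|\dd x .
\]
As $j\to\infty$, we have $\chi_j\uparrow1$ in $B_R$, and the measure
$|\nabla\chi_j|\dd x$ on $\overline B_R$ converges weakly to surface
measure on $\partial B_R$. Next insert $\nabla u=\nabla K*v^p$, and split
the convolution into $y\in B_R$ and $y\notin B_R$. By \eqref{eq:J}, the
second part is at most a constant times the double integral in
\eqref{eq:error}. Hence
\begin{equation}\label{eq:u}
\frac N{q+1}\int_{B_R}u^{q+1}\dd x
\le-\int_{B_R}\int_{B_R}v^p(y)\,J_u(x)\cdot\nabla K(x-y)\dd y\dd x
+C\mathcal E_u(R).
\end{equation}
The same argument for $v$, with $\nabla K(y-x)=-\nabla K(x-y)$, gives
\begin{equation}\label{eq:v}
\frac N{p+1}\int_{B_R}v^{p+1}\dd y
\le\int_{B_R}\int_{B_R}u^q(x)\,J_v(y)\cdot\nabla K(x-y)\dd y\dd x
+C\mathcal E_v(R).
\end{equation}

\proofstep{Step 2: Adding the components.}
Apply \eqref{eq:pair} to $A_t,D_s$ and integrate over $t,s>0$. This yields
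\[
-\int_{B_R}\int_{B_R}\bigl[v^p(y)J_u(x)-u^q(x)J_v(y)\bigr]
\cdot\nabla K(x-y)\dd y\dd x\le(N-2)\,\mathcal I,
\]
where
\[
\mathcal I=\int_{B_R}\int_{B_R}u^q(x)K(x-y)v^p(y)\dd y\dd x .
\]
Write $U=\int_{B_R}u^{q+1}\dd x$ and $V=\int_{B_R}v^{p+1}\dd x$. The sum of
\eqref{eq:u} and \eqref{eq:v} now gives
\begin{equation}\label{eq:sum}
\frac{NU}{q+1}+\frac{NV}{p+1}
\le(N-2)\,\mathcal I+C\bigl(\mathcal E_u(R)+\mathcal E_v(R)\bigr).
\end{equation}
Since $K*v^p=u$ and $K*u^q=v$, we have $\mathcal I\le U$ and
$\mathcal I\le V$. Condition \eqref{eq:subcritical} says that
$N-2=\theta\bigl(\frac N{q+1}+\frac N{p+1}\bigr)$ with $0<\theta<1$. Thus
\[
(N-2)\,\mathcal I\le\theta\Bigl(\frac{NU}{q+1}+\frac{NV}{p+1}\Bigr).
\]
Moving this term to the left side of \eqref{eq:sum} proves
\eqref{eq:pohozaev}.
\end{proof}

\section{The energy bound and proofs of the theorems}\label{sec:local}

Proposition~\ref{prop:pohozaev} leads to a bound that does not depend on
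the solution.

\begin{proposition}\label{prop:energy}
If $pq>1$ and \eqref{eq:subcritical} holds, then each positive solution of
\eqref{eq:system} obeys
\begin{equation}\label{eq:energy}
\int_{B_1}\bigl(u^{q+1}+v^{p+1}\bigr)\dd x\le C(N,p,q).
\end{equation}
\end{proposition}

\subsection{Integration over the radius}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:energy}]
Let $\eta(x)=2-|x|$ on $B_2$, and let $m=N+N/\min\{p,q\}$. We multiply
\eqref{eq:pohozaev} by $(2-R)^{m-1}$ and integrate over $0<R<2$.

A pair $(x,y)$ enters the double integral in \eqref{eq:error} only when
$|x|<R\le|y|$. These radii form a set of length at most $|x-y|$, on which
$2-R\le\eta(x)$. Moreover, by \eqref{eq:kernel} and
Lemma~\ref{lem:potential},
\[
\int_{\R^N}|x-y|\,|\nabla K(x-y)|\,v^p(y)\dd y=(N-2)\,u(x).
\]
Adding the contribution of the surface integral, we find
\[
\int_0^2(2-R)^{m-1}\mathcal E_u(R)\dd R
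\le(N-1)\int_{B_2}\eta^{m-1}u^{q+1-q/N}\dd x,
\]
and the corresponding bound for $\mathcal E_v$. Since
$\int_{|x|}^2(2-R)^{m-1}\dd R=\eta(x)^m/m$, it follows that
\begin{equation}\label{eq:reverse}
\int_{B_2}\eta^m\bigl(u^{q+1}+v^{p+1}\bigr)\dd x
\le C\int_{B_2}\eta^{m-1}\bigl(u^{q+1-q/N}+v^{p+1-p/N}\bigr)\dd x .
\end{equation}

Put $F=1+u^{q+1}+v^{p+1}$. The choice of $m$ gives
$q+1-q/N\le(q+1)(1-1/m)$, and the same with $p$ in place of $q$. So each of
$1$, $u^{q+1-q/N}$ and $v^{p+1-p/N}$ is at most $F^{1-1/m}$. By
\eqref{eq:reverse}, the bound $\eta^m\le2\eta^{m-1}$ and H\"older's
inequality,
\[
\int_{B_2}\eta^mF\dd x\le C\int_{B_2}(\eta^mF)^{1-1/m}\dd x
\le C\Bigl(\int_{B_2}\eta^mF\dd x\Bigr)^{1-1/m}.
\]
The left side is finite because $u,v$ are continuous, so it is at most
$C$. As $\eta\ge1$ on $B_1$, we have \eqref{eq:energy}.
\end{proof}

\subsection{The scaling argument}

\begin{proof}[\normalfont\bfseries Proof of Theorems~\ref{thm:disk} and~\ref{thm:full}]
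In view of Lemma~\ref{lem:disk}, only Theorem~\ref{thm:full} needs a proof.
Assume that $(u,v)$ is a positive solution, and set
$\nu=(q+1)\alpha=(p+1)\beta>0$. By \eqref{eq:subcritical},
\[
\frac2\nu=\frac{pq-1}{(p+1)(q+1)}=1-\frac1{p+1}-\frac1{q+1}<\frac2N,
\]
so $\nu>N$. Proposition~\ref{prop:energy}, applied to the dilated
solutions \eqref{eq:scaling}, gives for every $R\ge1$
\[
0<\int_{B_1}\bigl(u^{q+1}+v^{p+1}\bigr)\dd x
\le\int_{B_R}\bigl(u^{q+1}+v^{p+1}\bigr)\dd x\le CR^{N-\nu}.
\]
This fails for large $R$.
\end{proof}

\end{document}
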